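\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ke}{\mathsf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pen}{\mathscr P}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The exact threshold in the quasi-neutral limit]{Kinetic Wasserstein distances for Vlasov--Maxwell\\ and the exact threshold in the quasi-neutral limit}
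\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lipschitz stability estimate, in a kinetic Wasserstein distance, between strong solutions and bounded finite-energy weak solutions of the relativistic Vlasov--Maxwell system. We then determine how small a rough perturbation must be to leave the quasi-neutral limit unchanged. When the Debye length $\eps$ tends to zero and the speed of light tends to infinity, perturbations of size $e^{-K/\eps}$ are harmless as long as the time integral of the Penrose growth rate stays below $K$. For smooth, even, compactly supported unstable equilibria, the limit can fail exactly when this integral reaches $K$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
The Debye length $\eps$ of a plasma is usually much smaller than the scale of observation, and many models in plasma physics are obtained by setting it to zero. This quasi-neutral limit is singular, because two-stream instabilities develop on the time scale $\eps$. A basic question is therefore how large a perturbation of the data the limit can tolerate.

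Most of what is known concerns the Vlasov--Poisson system. Grenier \cite{Gr96} justified the limit for analytic data. Han-Kwan and Hauray \cite{HKH} showed that perturbations of size $\eps^k$ can destroy it, for any $k$; see also \cite{BEH}. For ions, Han-Kwan and Rousset \cite{HKR} proved that Sobolev regularity suffices under a Penrose stability condition.

Without any stability condition, the positive results for rough data come from Wasserstein estimates in the tradition of Dobrushin \cite{Dob} and Loeper \cite{Loep}. Han-Kwan and Iacobelli \cite{HKI1,HKI2} proved that the limit survives small perturbations in a Wasserstein distance, with a doubly exponential smallness condition in dimensions two and three. Iacobelli \cite{Iac} then introduced kinetic Wasserstein distances, which weigh positions and velocities differently, and reduced the condition to $e^{-K\eps^{-2\zeta}}$, where $2\zeta\ge78$ in dimension three. Her estimate asks for $e^{-K\eps^{-2}}$ even when both spatial densities are bounded uniformly in $\eps$. We refer to \cite{GPI} for the ionic case and to \cite{IacS} for a survey.

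Less is known for the Vlasov--Maxwell system. The limit towards electron magnetohydrodynamics was obtained for cold plasmas in \cite{BMP,PSR}. Gagnebin, Iacobelli, Rege and Rossi \cite{GIRR} treated kinetic analytic data, and Han-Kwan and Nguyen \cite{HKN} proved instability under polynomially small perturbations. Wasserstein-type estimates are available for wave interactions with smeared charges \cite{EKR,Gol,Laz}, and for comparing Vlasov--Maxwell with Vlasov--Poisson under macroscopic bounds \cite{BHK}. We know of no published analog of the results of \cite{HKI2,Iac}. There are two obstacles: the energy estimate for Maxwell's equations lacks the derivative gained in Poisson's equation, and a weak solution comes with no bound on its density or on its momenta.

In this paper we remove both obstacles and close the gap between the positive and the negative results. The admissible size is $e^{-K/\eps}$, and the critical value of $K$ is given by the linear theory of Penrose \cite{Pen}.

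\smallskip

Several ingredients come from earlier work. The anisotropic cost is in the spirit of \cite{Iac}, and the comparison with $H^{-1}$ is due to Loeper \cite{Loep}; we prove it with maximal functions, as in \cite{CDL}. The gain of a derivative for particles slower than light goes back to Glassey and Strauss \cite{GS} and to Bouchut, Golse and Pallard \cite{BGP}. We also use a relative energy, as in \cite{BMP,PSR}, the averaging lemma of DiPerna and Lions \cite{DL}, and Grenier's scheme for nonlinear instability \cite{Gr00,HKH,HKN}.

\subsection{Definitions and main results}
Let $0<\eps\le1$, and let $c\ge1$ be the speed of light. A particle with momentum $p$ has kinetic energy $\ke(p):=c^2(\sqrt{1+|p|^2/c^2}-1)$ and velocity $v(p):=\nabla\ke(p)$. On $\T^3\times\R^3$, with $\T^3=\R^3/\mathbb Z^3$, we consider
\begin{equation}\label{VM}
(VM)_{\eps,c}:=\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_pf=0,\\
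\partial_tE=c^2\curl B-\eps^{-2}j_f,\qquad \partial_tB=-\curl E,\\
\eps^2\dive E=\rho_f-1,\qquad \dive B=0,
\end{array}\right.
\end{equation}
where $\rho_f=\int f\,dp$ and $j_f=\int vf\,dp$. Electron magnetohydrodynamics corresponds to $c=1/\eps$.

\begin{defin}\label{def:W}
For two probability densities $f,g$ on $\T^3\times\R^3$, we set
$$
W_\eps(f,g)^2:=\inf_{\pi}\int\min\bigl\{1,\ \eps^{-2}|x-y|^2+|p-q|^2\bigr\}\,d\pi(x,p,y,q),
$$
where $\pi$ ranges over the couplings of $f$ and $g$. If $g$ vanishes for $|p|>A$, we put $R:=3A+3$ and measure the deviation of $(f,E,B)$ from $(g,\bar E,\bar B)$ by
$$
\cD_\eps^2:=W_\eps(f,g)^2+\eps^2\|E-\bar E\|_{L^2}^2+\eps^2c^2\|B-\bar B\|_{L^2}^2+\int_{|p|>R}\ke f\,dx\,dp .
$$
\end{defin}

This quantity is related to the usual Wasserstein distances by
\begin{equation}\label{eq:compare}
\begin{gathered}
\cD_\eps\le C\bigl(\eps^{-1}W_2(f,g)+\eps\|E-\bar E\|_{L^2}+\eps c\|B-\bar B\|_{L^2}\bigr),\\
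W_1(f,g)\le C(\cD_\eps+\cD_\eps^2),
\end{gathered}
\end{equation}
with $C=C(A)$. The first bound uses $\ke(p)\le|p|^2/2$. For the second, the pairs at which the cost equals $1$ have mass at most $W_\eps^2$, and $|p|\le 1+\ke(p)$.

\medskip
\noindent{\bf (1) A Lipschitz stability estimate for Vlasov--Maxwell.}
Let $g$ be a strong solution with bounded momenta, and let $f$ be any bounded weak solution satisfying the energy inequality. We prove that
$$
\cD_\eps(t)\le C_*e^{C_*t/\eps}\,\cD_\eps(0)
$$
(see Theorem~\ref{thm:lip}). The constant does not depend on $\eps$ or $c$, and it depends on $f$ only through $\|f\|_{L^\infty}$. Hence perturbations of size $e^{-K/\eps}$, with $K$ large, do not affect the quasi-neutral limit.

\medskip
\noindent{\bf (2) The exact threshold in the quasi-neutral limit.}
Let $\gamma(t)$ be the largest growth rate, in the sense of Penrose, of the profiles $g(t,x,\cdot)$, $x\in\T^3$. Assume that $c$ is large and that $g$ varies slowly in space on the scale $\eps$. We prove that, for every $\delta>0$,
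$$
\cD_\eps(t)\le C_\delta\exp\Bigl(\frac1\eps\int_0^t(\gamma(s)+\delta)\,ds\Bigr)\cD_\eps(0)
$$
as long as the right-hand side is small compared with $\eps^{3/2}$ (see Theorem~\ref{thm:sharp}). Thus perturbations of size $e^{-K/\eps}$ are admissible on $[0,T]$ whenever
$$
K>\int_0^T\gamma(s)\,ds .
$$
Conversely, near an unstable homogeneous equilibrium, there are perturbations of this size which destroy the limit at time $K/\gamma+o(1)$ (see Theorem~\ref{thm:inst}).

\begin{remark}
The threshold does not depend on $\|f\|_{L^\infty}$. The difference $f-g$ may be of order one in every $L^r$ norm, and the profiles $f(0,x,\cdot)$ may be far more unstable than those of $g$. The solution $g$ may carry plasma oscillations, with $\bar E$ of order $1/\eps$.
\end{remark}

Sections~\ref{sec:lip} and~\ref{sec:sharp} are devoted to (1) and (2), respectively. In Section~\ref{sec:sum} we discuss the electrostatic case and the limits of our results.

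\section{Loeper's estimate for Vlasov--Maxwell}\label{sec:lip}

\subsection{The Vlasov--Maxwell system}
The energy of \eqref{VM} is
$$
\cE:=\int\ke f\,dx\,dp+\frac{\eps^2}2\int(|E|^2+c^2|B|^2)\,dx .
$$
We fix a constant $A\ge1$ and work with the following two classes.

\begin{defin}\label{def:sol}
A \emph{weak solution} on $[0,T]$ is a distributional solution $(f,E,B)$ of \eqref{VM} such that $0\le f\le A$, the map $t\mapsto f(t)$ is narrowly continuous, $(E,B)$ is weakly continuous in $L^2$, and $\cE(t)\le\cE(0)<\infty$ for all $t$.

A \emph{strong solution} is a $C^1$ solution $(g,\bar E,\bar B)$ such that $0\le g\le A$, $g=0$ for $|p|>A$, and
\begin{equation}\label{eq:strong}
\eps\|(\bar E,\bar B)\|_{L^\infty}+\eps^2\|\nabla_x(\bar E,\bar B)\|_{L^\infty}\le A .
\end{equation}
\end{defin}

The first class is the one of the global existence theory \cite{DL,Rein}.

It is convenient to work in Debye units. We replace $(t,x)$ by $(\eps t,\eps x)$, so that $x\in\T_L:=\R^3/L\mathbb Z^3$ with $L=1/\eps$, and we set
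$$
F=(F^e,F^b):=(\eps E,\eps cB),\qquad G=(G^e,G^b):=(\eps\bar E,\eps c\bar B).
$$
With $\cL F:=F^e+c^{-1}v\times F^b$ and $\cM F:=(\curl F^b,-\curl F^e)$, the system becomes
\begin{equation}\label{eq:debye}
\partial_tf+v\cdot\nabla_xf+\dive_p(f\cL F)=0,\qquad \partial_tF=c\cM F-(j_f,0),
\end{equation}
together with $\dive F^e=\rho_f-1$ and $\dive F^b=0$. In these units all integrals are taken with respect to the Lebesgue measure on $\T_L$, so $f$ and $g$ have mass $L^3$. We write $\|\cdot\|_r$ for $L^r$ norms and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\T_L)$.

We shall use some elementary facts, all uniform in $c\ge1$. The map $v$ is $1$-Lipschitz, and $|v|^2\le2\ke$. On a fixed ball of momenta, $v$ is bi-Lipschitz, its derivatives are bounded, and $|v|/c$ stays away from $1$. By \eqref{eq:strong}, the force $\cL G$ is bounded and Lipschitz in $(x,p)$ when $p$ lies in such a ball.

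\subsection{A Lipschitz stability estimate}

\begin{theorem}\label{thm:lip}
There is a constant $C_*$, depending only on $A$, with the following property. For all $\eps\le1$ and $c\ge1$, every weak solution and every strong solution of \eqref{VM} on $[0,T]$ satisfy
$$
\cD_\eps(t)\le C_*e^{C_*t/\eps}\,\cD_\eps(0)\qquad\text{for all }t\in[0,T].
$$
\end{theorem}

From now on $C$ denotes constants that depend only on $A$. We work in Debye units and set
$$
h:=f-g,\qquad H:=F-G,\qquad W^2:=\inf_\pi\int\min\{1,\dd^2\}\,d\pi ,
$$
where $\dd^2=|x-y|^2+|p-q|^2$ and $\pi$ ranges over the couplings of $f(t)$ and $g(t)$.

To separate the fast particles, fix a smooth radial function $0\le\chi(p)\le1$ which equals $1$ for $|p|\le R$ and $0$ for $|p|\ge R+1$. Then $\nabla(\chi\ke)=\zeta v$, where $\zeta$ is smooth uniformly in $c$, equals $1$ for $|p|\le R$, and vanishes for $|p|\ge R+1$. Define
$$
j^\flat:=\int\zeta vf\,dp,\qquad j^\sharp:=j_f-j^\flat,\qquad
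\Theta(t):=\int(1-\chi)\ke f\,dx\,dp+\cE(0)-\cE(t),
$$
where now $\cE=\int\ke f+\frac12\|F\|_2^2$. The quantity that we propagate is
$$
X^2:=W^2+\|H\|_2^2+\Theta .
$$
Since $\int_{|p|>R}f\le W^2$, we have
\begin{equation}\label{eq:XD}
\eps^{-3/2}\cD_\eps(\eps t)\le CX(t),\qquad X(0)\le\eps^{-3/2}\cD_\eps(0),\qquad \|j^\sharp\|_1\le C(W^2+\Theta).
\end{equation}

Finally, fix a smooth radial function $0\le\vartheta\le1$ equal to $1$ on $B_1$ and to $0$ outside $B_2$, and let $P_\lambda$ be the Fourier multiplier in $x$ with symbol $\vartheta(\xi/\lambda)$. Bernstein's inequalities at frequencies $\lambda\ge1$ hold uniformly in $L\ge1$. So does the Sobolev inequality $\|\psi\|_6\le C\|\nabla\psi\|_2$ for functions with zero mean.

We start with a phase-space version of Loeper's inequality. It requires a bound on $f$, but none on $\rho_f$.

\begin{lemma}\label{lem:loeper}
The following bounds hold at every time.
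\begin{itemize}
\item[(i)] For $\Psi\in H^1(\T_L\times\R^3)$, we have $|\int\Psi h|\le CW\|\Psi\|_{H^1}$.
\item[(ii)] Let $\Xi:\T_L\times B_{R+1}\to\T_L$ be $\ell$-Lipschitz, and assume that it sends the Lebesgue measure to a density bounded by $|B_{3R}|$. Then, for $\psi\in H^1(\T_L)$,
$$
\Bigl|\int\psi(\Xi)\chi h\Bigr|\le C\ell\,W\|\nabla\psi\|_2+CW^{5/3}\|\psi\|_6 .
$$
\item[(iii)] If $\Omega$ is at distance at least $1/4$ from $\supp g$, then $\|f\mathbf 1_\Omega\|_r\le CW^{2/r}$ for $1\le r<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal coupling. By density we may assume that the test functions are smooth. We use the classical inequality
$$
|\Psi(z)-\Psi(z')|\le C|z-z'|\bigl(M|\nabla\Psi|(z)+M|\nabla\Psi|(z')\bigr),
$$
where the maximal operator $M$ acts on periodic extensions and is bounded on $L^2$ uniformly in $L$. With $\Psi^*:=|\Psi|+M|\nabla\Psi|$, it gives
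$$
|\Psi(z)-\Psi(z')|\le C\min\{1,\dd\}\bigl(\Psi^*(z)+\Psi^*(z')\bigr).
$$
Both marginals of $\pi$ are bounded by $A$, so (i) follows from the Cauchy--Schwarz inequality.

For (ii), note that $\chi=1$ at both points of a pair with $\dd<1$. For these pairs we apply the same inequality to $\psi$ at the points $\Xi(z)$ and $\Xi(z')$, which gives the first term. The other pairs have mass at most $W^2$, and H\"older's inequality gives the second term. Finally, (iii) follows from $\int_\Omega f\le16W^2$ and $f\le A$.
\end{proof}

Lemma~\ref{lem:loeper} controls the difference of the currents only in $H^{-1}$. To recover the missing derivative, we subtract from $H$ the field that the particles would carry if they were in uniform motion.

The symbol of $\cM$ is $im(\xi)$, where $m(\xi)F=(\xi\times F^b,-\xi\times F^e)$. The matrix $m(\xi)$ vanishes on longitudinal fields, and $m(\xi)^2=|\xi|^2$ on transverse fields. Let $v^\perp$ be the part of $v$ orthogonal to $\xi$, and put $a:=a^\parallel+a^\perp$, with
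$$
a^\parallel(\xi):=-i\Bigl(\frac{\xi}{|\xi|^2},0\Bigr),\qquad
a^\perp(\xi,p):=-i\,\frac{(c\,m(\xi)-\xi\cdot v)(v^\perp,0)}{c^2|\xi|^2-(\xi\cdot v)^2}.
$$
A direct computation shows that
\begin{equation}\label{eq:a}
i\bigl(\xi\cdot v+c\,m(\xi)\bigr)a=(v,0).
\end{equation}
For $0<\kappa\le1$, we define a field $Z=Z^\parallel+Z^\perp$ by
$$
\widehat Z(t,\xi):=(1-\vartheta(\xi/\kappa))\int a(\xi,p)\zeta(p)\widehat h(t,\xi,p)\,dp .
$$

\begin{lemma}\label{lem:dress}
The field $Z$ solves
\begin{equation}\label{eq:Z}
\partial_tZ=c\cM Z-(1-P_\kappa)\Bigl(\int\zeta vh\,dp,\,0\Bigr)+S^\parallel+S^\perp,
\end{equation}
where $S^\parallel=\bigl((1-P_\kappa)\nabla\Delta^{-1}\int f\,\nabla\zeta\cdot\cL F\,dp,\,0\bigr)$. With a constant $C_\kappa$ depending only on $A$ and $\kappa$, we have
\begin{gather*}
\|Z^\parallel\|_2+c\|Z^\perp\|_2\le C_\kappa W,\qquad \|Z\|_\infty\le C_\kappa\min\{1,W^{2/5}\},\\
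\|S^\parallel\|_2+c\|S^\perp\|_2\le C_\kappa(W+\|H\|_2).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\partial_th+v\cdot\nabla_xh=-\dive_pN$, where
$$
N=f\cL F-g\cL G=f\cL H+h\cL G .
$$
Together with \eqref{eq:a}, this gives \eqref{eq:Z} with
$$
\widehat{S^\bullet}=(1-\vartheta(\xi/\kappa))\int(\widehat N\cdot\nabla_p)(a^\bullet\zeta)\,dp,\qquad\bullet\in\{\parallel,\perp\}.
$$
The formula for $S^\parallel$ follows because $a^\parallel$ does not depend on $p$ and $g\nabla\zeta=0$.

The symbols $a^\parallel$ and $c\,a^\perp$ are homogeneous of degree $-1$ in $\xi$. They are smooth on $\{|\xi|=1,\ |p|\le R+1\}$ uniformly in $c$, because $|v|/c$ stays away from $1$. Hence, for $\phi\in L^2$, we can write
$$
\langle Z^\bullet,\phi\rangle=\int\Psi h,\qquad \langle S^\bullet,\phi\rangle=\int f\,\cL H\cdot\nabla_p\Psi+\int h\,\cL G\cdot\nabla_p\Psi .
$$
Here $\Psi$ is supported in $\{|p|\le R+1\}$ and satisfies $\|\Psi\|_{H^1}+\|\nabla_p\Psi\|_{H^1}\le C_\kappa\|\phi\|_2$, with an extra factor $1/c$ in the transverse case. The $L^2$ bounds now follow from Lemma~\ref{lem:loeper}(i), from $f\le A$, and from the Lipschitz bound on $\cL G$.

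A dyadic piece of $a$ at frequency $2^n$ has a kernel of $L^1$ norm at most $C2^{-n}$. Since $|h|\le A$, we get $\|Z\|_\infty\le C_\kappa$. With Bernstein's inequality we also get $\|Z\|_\infty\le C_\kappa(\lambda^{-1}+\lambda^{3/2}W)$ for all $\lambda\ge1$. When $0<W\le1$ we take $\lambda=W^{-2/5}$.
\end{proof}

For a weak solution, the product $j^\sharp\cdot F^e$ need not be integrable. Thanks to the choice of $\zeta$ and $\Theta$, it does not appear in the next identity.

\begin{lemma}\label{lem:energy}
Let $U$ be a bounded field, weakly continuous in $L^2$, which solves $\partial_tU=c\cM U-(j^\flat,0)+\Sigma$ with $\Sigma\in L^\infty_tL^2_x$. Then $Y:=\frac12\|F-U\|_2^2+\Theta$ is absolutely continuous, and
$$
Y'=\int j^\sharp\cdot U^e\,dx-\langle F-U,\Sigma\rangle .
$$
\end{lemma}

\begin{proof}
By the definition of $\Theta$,
$$
Y=\cE(0)-\int\chi\ke f-\langle F,U\rangle+\tfrac12\|U\|_2^2 .
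$$
Testing the Vlasov equation with $\chi\ke$ gives $\frac d{dt}\int\chi\ke f=\langle j^\flat,F^e\rangle$. Since $\cM$ is skew-symmetric,
\begin{align*}
\frac d{dt}\langle F,U\rangle&=-\int j_f\cdot U^e-\langle j^\flat,F^e\rangle+\langle F,\Sigma\rangle,\\
\frac d{dt}\tfrac12\|U\|_2^2&=-\langle j^\flat,U^e\rangle+\langle U,\Sigma\rangle .
\end{align*}
These two identities are justified by mollifying in $x$, because $j_f\in L^\infty_tL^1_x$ while $U$ and $j^\flat$ are bounded. Adding the three contributions gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
A weak solution need not have a flow, so we use the superposition principle \cite[Theorem 3.4]{AC}. It states that a narrowly continuous solution $\nu_t\ge0$ of $\partial_t\nu+\dive(b\nu)=0$, with finite mass and $\iint\frac{|b|}{1+|z|}\,d\nu_t\,dt<\infty$, is the family of time marginals of a measure concentrated on integral curves of $b$. It applies to $f$, after embedding the torus in a Euclidean space. Indeed, splitting the integral at a suitable value of $|p|$ gives
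$$
\int\frac{f}{1+|p|}\,dp\le C\Bigl(\int|p|f\,dp\Bigr)^{1/2}\in L^\infty_tL^2_x .
$$

Fix a time $s$. We glue this measure on curves $(x_t,p_t)$ to an optimal coupling of $f(s)$ and $g(s)$, and we let the second point $(y_t,q_t)$ follow the characteristics of $g$. Let $\dd_t$ be the distance between the two points, and let $Q(t)$ be the integral of $\min\{1,\dd_t^2\}$. Then $Q(s)=W(s)^2$ and $Q\ge W^2$. Whenever $\dd_t<1$, we have $|p_t|\le A+1$ and
\begin{equation}\label{eq:paths}
|\dot x_t-\dot y_t|\le|p_t-q_t|,\qquad|\dot p_t-\dot q_t|\le\ell_G\,\dd_t+2|H(t,x_t)|,
\end{equation}
where $\ell_G\le C$ is the Lipschitz constant of $\cL G$ on $\{|p|\le A+1\}$. Since $\int_{|p|\le A+1}f\,dp\le C$, we obtain
$$
Q'\le C(Q+\|H\|_2^2).
$$

Now take $\kappa=1$ and $U=G+Z$. By \eqref{eq:Z}, Lemma~\ref{lem:energy} applies with
$$
\Sigma=S^\parallel+S^\perp+P_1\Bigl(\int\zeta vh\,dp,\,0\Bigr).
$$
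Lemmas~\ref{lem:loeper}(i) and~\ref{lem:dress} give $\|\Sigma\|_2\le C(W+\|H\|_2)$, $\|U^e\|_\infty\le C$ and $\|H\|_2^2\le C(Q+Y)$. Using the bound on $j^\sharp$ in \eqref{eq:XD}, we conclude that $(Q+Y)'\le C(Q+Y)$. Since $X^2\le C(Q+Y)$ and $(Q+Y)(s)\le CX(s)^2$, this yields
\begin{equation}\label{eq:crude}
X(t)\le Ce^{C(t-s)}X(s)\qquad\text{for all }s\le t .
\end{equation}
The theorem follows from \eqref{eq:XD}.
\end{proof}

\section{Sharp stability estimates and quasi-neutral limits}\label{sec:sharp}

\subsection{The Penrose growth rate}
Let $\mu(p)$ be a profile with $0\le\mu\le A\mathbf 1_{|p|\le A}$. Following \cite{Pen}, we set
$$
\Pen_\mu(z,\xi):=1+\int\frac{\mu(p)}{(z+i\xi\cdot p)^2}\,dp,\qquad\re z>0,\quad\xi\in\R^3 .
$$
The \emph{growth rate} $\gamma[\mu]$ is the supremum of $\re z$ over all zeros $(z,\xi)$ of $\Pen_\mu$, and $\gamma[\mu]:=0$ if there is no zero. Clearly $\gamma[\mu]^2\le\int\mu$. By Hurwitz's theorem, $\gamma[\mu]$ is lower semicontinuous in $\mu$.

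Two narrow bumps near $\pm e_1$ give an example with $\gamma[\mu]>0$. Indeed, for the limit $\frac12(\delta_{e_1}+\delta_{-e_1})$ there is a zero with $z^2=1/8$ and $\xi_1^2=3/8$. In what follows $\widehat\mu(\eta)=\int e^{-i\eta\cdot p}\mu\,dp$.

\begin{lemma}\label{lem:penrose}
If $\gamma[\mu]>0$, the supremum is attained at some $\xi\ne0$. For every profile $\mu$ and every $\xi$, the solution of
$$
u(t)+\int_0^t(t-s)\widehat\mu((t-s)\xi)u(s)\,ds=u_0(t)
$$
is $u=u_0+r*u_0$, where $|r(t)|\le C_\delta e^{(\gamma[\mu]+\delta)t}$ for every $\delta>0$. The constant $C_\delta$ depends only on $A$ and $\delta$.
\end{lemma}

\begin{proof}
For $\re z\ge\delta$ we have $|\Pen_\mu-1|\le C/(\delta|\xi|)$. For bounded $\xi$, we also have $\Pen_\mu\to1$ as $|z|\to\infty$. Hence $|\Pen_\mu|\ge1/2$ outside a compact subset of $\{\re z\ge\delta\}\times\R^3$ which does not depend on $\mu$. Since there are no zeros with $\xi=0$, the first claim follows.

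We claim that $|\Pen_\mu|\ge1/C_\delta$ for $\re z\ge\gamma[\mu]+\delta$. Otherwise we find $\mu_n\rightharpoonup\mu$ and $(z_n,\xi_n)\to(z,\xi)$ such that $\re z_n\ge\gamma[\mu_n]+\delta$ and $\Pen_\mu(z,\xi)=0$. By Hurwitz's theorem, $\Pen_{\mu_n}(\cdot,\xi_n)$ has zeros that converge to $z$. Thus $\liminf\gamma[\mu_n]\ge\re z$, which is a contradiction.

The Laplace transform of $r$ is $(1-\Pen_\mu)/\Pen_\mu$. Its $L^1$ norm on each line $\re z=\lambda\ge\gamma[\mu]+\delta$ is at most $C_\delta\pi\lambda^{-1}\int\mu$. The inversion formula gives the bound on $r$.
\end{proof}

\subsection{Quasi-neutral limits}
We return for a moment to the variables of \eqref{VM}. To a strong solution we associate
\begin{gather*}
\gamma(t):=\sup_{x\in\T^3}\gamma[g(t,x,\cdot)],\\
\sigma:=\eps+\frac1c+\eps\|\nabla_xg\|_{L^\infty}+\eps\|\bar B\|_{L^\infty}+\eps^2\|\nabla_x(\bar E,\bar B)\|_{L^\infty}.
\end{gather*}
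For instance, $\sigma=O(\eps)$ if $c=1/\eps$ and if $g$, $\eps\bar E$ and $\bar B$ are bounded and Lipschitz in $x$, uniformly in $\eps$. No smallness is asked of $\eps\bar E$ or of $\eps\partial_tg$. The following is our main theorem.

\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there are $\sigma_0>0$ and $C_\delta$, depending only on $A$ and $\delta$, with the following property. Consider a weak solution and a strong solution of \eqref{VM} on $[0,T]$, with $\sigma\le\sigma_0$, and set $\Gamma_\delta(t):=\int_0^t(\gamma(s)+\delta)\,ds$. If
$$
e^{\Gamma_\delta(T)/\eps}\,\cD_\eps(0)\le\sigma_0\,\eps^{3/2},
$$
then
$$
\cD_\eps(t)\le C_\delta\,e^{\Gamma_\delta(t)/\eps}\,\cD_\eps(0)\qquad\text{for all }t\in[0,T].
$$
\end{theorem}

As in \cite{HKI2,Iac}, a stability estimate transfers the quasi-neutral limit from regular solutions to rough ones. Plasma oscillations are removed by a shift in momentum: given a corrector $u_\eps(t,x)$, we write $\widetilde f_\eps(t,x,p):=f_\eps(t,x,p+u_\eps(t,x))$.

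\begin{corol}\label{cor}
Let $g_\eps$ be strong solutions and $f_\eps$ weak solutions of $(VM)_{\eps,c_\eps}$ on $[0,T]$, with $A$ independent of $\eps$. Denote by $\gamma_\eps$ and $\sigma_\eps$ the quantities associated with $g_\eps$. Assume that $\cD_\eps(0)\le e^{-K/\eps}$ and that one of the following conditions holds:
\begin{itemize}
\item[(a)] $K>C_*T$;
\item[(b)] $\sigma_\eps\to0$ and $K>\limsup_{\eps\to0}\int_0^T\gamma_\eps(s)\,ds$.
\end{itemize}
Then there is $\eta>0$ such that, for small $\eps$,
$$
\sup_{t\in[0,T]}\bigl(\cD_\eps(t)+W_1(f_\eps(t),g_\eps(t))\bigr)\le e^{-\eta/\eps}.
$$
In particular, let the correctors $u_\eps$ be uniformly Lipschitz in $x$. If $\widetilde g_\eps$ converges in $W_1$, uniformly on $[0,T]$, then $\widetilde f_\eps$ converges to the same limit.
\end{corol}

The constant in (b) cannot be lowered. Note that an even probability density $\mu(p)$, with zero fields, is a stationary solution for all $\eps$ and $c$.

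\begin{theorem}\label{thm:inst}
Let $\mu\in C_c^\infty(\R^3)$ be an even probability density with $\gamma[\mu]>0$, and let $A$ be large enough in terms of $\mu$. Let $K>0$ and $c_\eps\to\infty$. For small $\eps$, there are smooth solutions $f_\eps$ of $(VM)_{\eps,c_\eps}$ on $[0,t_\eps]$, with $0\le f_\eps\le A$, whose deviation from $(\mu,0,0)$ satisfies
$$
\cD_\eps(0)\le e^{-K/\eps},\qquad \lim_{\eps\to0}t_\eps=\frac K{\gamma[\mu]},\qquad\liminf_{\eps\to0}W_1(f_\eps(t_\eps),\mu)>0 .
$$
\end{theorem}

\begin{remark}
By Corollary~\ref{cor}, no perturbation of size $e^{-K/\eps}$ can have this effect on an interval $[0,T]$ with $T<K/\gamma[\mu]$. So $K/\gamma[\mu]$ is the exact time of validity of the limit. If instead $\gamma_\eps\equiv0$, which includes marginally stable profiles, then (b) allows every $K>0$, whatever the value of $T$.
\end{remark}

\begin{remark}
By \eqref{eq:compare}, the smallness assumption holds if the initial data are $e^{-K'/\eps}$-close in $W_2$, and $(E,cB)$ in $L^2$, for some $K'>K$. In contrast with \cite{HKI2,Iac}, we make no assumption on the support of $f_\eps$. The family $g_\eps$ is taken as given. The application we have in mind is to the analytic solutions studied in \cite{GIRR}, when their data are bounded and compactly supported in momentum.
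\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (a) we apply Theorem~\ref{thm:lip}. In case (b) we choose $\delta$ such that $K>\limsup\int_0^T\gamma_\eps+2\delta T$, and Theorem~\ref{thm:sharp} applies for small $\eps$. The bound on $W_1$ follows from \eqref{eq:compare}. The last claim holds because the maps $(x,p)\mapsto(x,p-u_\eps(t,x))$ are uniformly Lipschitz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We work again in Debye units, and we regard $\gamma$ as a function of the rescaled time. The assumption $\sigma\le\sigma_0$ gives
\begin{equation}\label{eq:slow}
L^{-1}+c^{-1}+\|\nabla_xg\|_\infty+\|\nabla_xG^e\|_\infty+c^{-1}\|G^b\|_{W^{1,\infty}_x}\le C\sigma_0 .
\end{equation}
We need the averaging lemma of \cite{DL} with constants independent of $L$ and $c$, so we recall its proof.

\begin{lemma}\label{lem:av}
Let $\tau\ge1$, and let $u,u_0,u_1$ be supported in $\{|p|\le3R\}$. Assume that $\partial_tu+v\cdot\nabla_xu=u_0+\dive_pu_1$ on $(0,\tau)$, and that the three functions have norm at most $1$ in $L^\infty_tL^2_{x,p}$. Then, for $\lambda\ge1$,
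$$
\Bigl\|(1-P_\lambda)\int u\,dp\Bigr\|_{L^2((0,\tau)\times\T_L)}\le C_\tau\lambda^{-1/8}.
$$
\end{lemma}

\begin{proof}
Multiply $u$ by a cut-off in time which equals $1$ except within distance $\eta\le1$ of the endpoints. This changes $u$ by $O(\eta^{1/2})$ in $L^2$, and the new source $u_0$ is $O(\eta^{-1/2})$ in $L^2$. Now take the Fourier transform in $(t,x)$, and split the integral in $p$ smoothly at $|\omega+\xi\cdot v|=\theta|\xi|$. The inner region has measure at most $C\theta$. In the outer region we divide the equation by $\omega+\xi\cdot v$ and integrate by parts. This gives
$$
\Bigl|\int\widehat u\,dp\Bigr|\le C\bigl(\theta^{1/2}+|\xi|^{-1}\theta^{-3/2}\bigr)\|(\widehat u,\widehat u_0,\widehat u_1)\|_{L^2_p}.
$$
With $\theta=|\xi|^{-1/2}$ we obtain the bound $C_\tau(\eta^{1/2}+\lambda^{-1/4}\eta^{-1/2})$, and we choose $\eta=\lambda^{-1/4}$.
\end{proof}

The main step is an estimate on a long but fixed interval of time. Its prefactor is only polynomial in the length of the interval.

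\begin{prop}\label{prop:block}
Let $\delta>0$ and $\tau\ge1$. There is $\sigma_0=\sigma_0(A,\tau)>0$ such that the following holds. If $\sigma\le\sigma_0$ and $X(t_0)\le\sigma_0$, then for every $s_0\in[t_0,t_0+\tau]$,
$$
X(t_0+\tau)\le C_\delta\,\tau^Ce^{(\gamma(s_0)+\delta)\tau}X(t_0).
$$
The constants $C$ and $C_\delta$ do not depend on $\tau$.
\end{prop}

\begin{proof}
We shift time so that $t_0=0$, keeping the same function $\Theta$, and we write $X_0:=X(0)$. By \eqref{eq:crude},
\begin{equation}\label{eq:apriori}
X(t)\le C_\tau X_0\qquad\text{on }[0,\tau].
\end{equation}
We use two frequency thresholds, $1/\Lambda$ and $\Lambda$. The number $\Lambda\ge2$ will be fixed in Step~3 in terms of $A$ and $\tau$ only, and we set $P:=P_{1/\Lambda}$.

We write $\alpha\lesssim\beta$ if $\alpha\le C\tau^C\beta$ with $C=C(A)$. The symbol $o(1)$ denotes a quantity which tends to zero with $\sigma_0$ when $A$, $\tau$ and $\Lambda$ are fixed, uniformly in the solutions and in all times in $[0,\tau]$. We put $o(X_0):=o(1)X_0$. We take $\sigma_0$ so small that all the terms $o(1)$ below are less than $1/10$.

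Let $\cT:=\partial_t+v\cdot\nabla_x+\cL G\cdot\nabla_p$, and let $\Phi_{t,s}=(\Phi^x_{t,s},\Phi^p_{t,s})$ be its measure-preserving flow from time $s$ to time $t$. Set $w(t,x):=\int_0^tG^e(s,x)\,ds$, so that $\nabla_xw=o(1)$. By \eqref{eq:slow}, for $|p|\le R+1$ we have
\begin{equation}\label{eq:flow}
\begin{gathered}
\Phi^p_{t,s}=p+w(t,x)-w(s,x)+o(1),\\
\Phi^x_{t,s}=x+(t-s)p+\int_s^t\bigl(w(t',x)-w(s,x)\bigr)dt'+o(1),\\
\nabla_x\Phi^x_{t,s}=\mathrm{Id}+o(1),\qquad\nabla_p\Phi^x_{t,s}=(t-s)\,\mathrm{Id}+o(1).
\end{gathered}
\end{equation}
Since $\rho_g=1+\dive G^e=1+o(1)$, there is a point of $\supp g(0)$ above every $x$. Its momentum stays in $\{|p|\le A\}$, and therefore $|w|\le2A+o(1)$. It follows that $\Phi_{t,s}$ maps $\{|p|\le R+1\}$ into $\{|p|\le3R\}$. Hence Lemma~\ref{lem:loeper}(ii) applies to $\Xi=\Phi^x_{t,s}$, with $\ell\le C\tau$. Moreover, $|p-w(t,x)|\le A+o(1)$ on $\supp g(t)$.

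\medskip
\noindent\emph{Step 1: few particles become fast.}
Let $0\le b\le1$ be smooth, with $b(p)=0$ for $|p|\le A+\frac12$ and $b(p)=1$ for $|p|\ge A+1$. Set $\beta:=b(p-w(t,x))$, so that $\beta=1$ for $|p|\ge R$. The set
$$
\Omega:=\{|p|\le R+1,\ |p-w|\ge A+\tfrac12\}
$$
contains the supports of $\nabla_p\beta$, $\nabla\chi$, $\nabla\zeta$ and $\zeta-\chi$. It lies at distance at least $1/4$ from $\supp g$. By Lemma~\ref{lem:loeper}(iii) and H\"older's inequality, every function $\Psi$ satisfies
\begin{equation}\label{eq:shell}
\begin{split}
\int_\Omega|\Psi|\,(1+|\cL F|)f&\le C\|\Psi\|_{L^6(\Omega)}\bigl(W^{5/3}+\|H\|_2W^{2/3}\bigr)\\
&=o(X_0)\|\Psi\|_{L^6(\Omega)} .
\end{split}
\end{equation}

Let $u:=f\nabla_p\beta$. We have $|\cT\beta|\le o(1)\mathbf 1_\Omega$, and the magnetic part of $\cL H$ carries a factor $1/c$. Testing the Vlasov equation with $1-\beta$ and using the conservation of mass, we get
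$$
\frac d{dt}\int\beta f=\Bigl\langle H^e,\int u\,dp\Bigr\rangle+o(1)X_0^2 .
$$
The function $u$ solves
$$
\partial_tu+v\cdot\nabla_xu=-\dive_p(u\otimes\cL F)+f\,\nabla^2b(p-w)\bigl(\cL F-G^e-(v\cdot\nabla_x)w\bigr).
$$
By Lemma~\ref{lem:loeper}(iii), the functions $u$, $u\otimes\cL F$ and the last term are bounded by $C_\tau X_0$ in $L^2$, while $\|u\|_1\le C_\tau X_0^2$. Lemma~\ref{lem:av} and Bernstein's inequality give, for all $\lambda\ge1$,
$$
\Bigl\|\int u\,dp\Bigr\|_{L^2_{t,x}}\le C_\tau\bigl(\lambda^{-1/8}X_0+\lambda^{3/2}X_0^2\bigr).
$$
With $\lambda=\sigma_0^{-1/2}$, the right-hand side is $o(X_0)$. Since $\int\beta f\le4X_0^2$ at time $0$, we conclude that $\int_{|p|>R}f\le5X_0^2$ on $[0,\tau]$. By the Cauchy--Schwarz inequality and $|v|^2\le2\ke$,
\begin{equation}\label{eq:jsharp}
\|j^\sharp\|_1\le CX_0\bigl(X_0+\sqrt\Theta\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: the radiation field.}
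Let
$$
V:=\nabla\Delta^{-1}\int\chi h\,dp ,
$$
where $\Delta^{-1}$ discards the mean. Lemma~\ref{lem:loeper}(ii), with $\Xi(x,p)=x$, gives
\begin{equation}\label{eq:V}
\|V\|_2\le CW .
\end{equation}
Take $\kappa=1/\Lambda$ in Lemma~\ref{lem:dress}. Since $1/c=o(1)$, both $Z^\perp$ and $S^\perp$ are $o(X_0)$ in $L^2$. By \eqref{eq:shell} and Sobolev's inequality, so are $S^\parallel$ and $Z^\parallel-((1-P)V,0)$.

We apply Lemma~\ref{lem:energy} to $U=G+PH+Z$, for which
$$
\Sigma=S^\parallel+S^\perp-(Pj^\sharp,0).
$$
Since $\|Pj^\sharp\|_2\le C\|j^\sharp\|_1\le C_\tau X_0^2$, we have $\|\Sigma\|_2=o(X_0)$. Also $\|U^e\|_\infty\le C+o(1)$, and $Y(0)\le CX_0^2$ by \eqref{eq:V}. Using \eqref{eq:jsharp}, we obtain $Y'\le CX_0(X_0+\sqrt Y)$. Therefore
\begin{equation}\label{eq:rad}
\sqrt\Theta+\bigl\|(1-P)\bigl(H-(V,0)\bigr)\bigr\|_2\lesssim X_0\qquad\text{on }[0,\tau].
\end{equation}

\medskip
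\noindent\emph{Step 3: high frequencies.}
We have
\begin{equation}\label{eq:chih}
\cT(\chi h)=-\dive_p(\chi f\cL H)+f\,\nabla\chi\cdot\cL F .
\end{equation}
Let $\psi(x)$ have zero mean, and test \eqref{eq:chih} on $[0,t]$ with $\psi(\Phi^x_{t,s})$. The contribution of time $0$ is bounded by Lemma~\ref{lem:loeper}(ii), and that of the last term by \eqref{eq:shell}. In the remaining term we use the formula for $\nabla_p\Phi^x_{t,s}$ in \eqref{eq:flow}. With $\Pi:=\nabla\Delta^{-1}\dive$, we find
\begin{equation}\label{eq:duhamel}
\|V(t)+\Pi\mathcal R(t)\|_2\lesssim X_0,
\end{equation}
where the vector field $\mathcal R(t,x)$ is defined by
$$
\langle\mathcal R(t),\phi\rangle=\int_0^t(t-s)\int\phi(\Phi^x_{t,s})\cdot(\chi f\cL H)(s)\,dx\,dp\,ds .
$$
Equivalently, $\mathcal R=\int u\,dp$ with
$$
u(t)=\int_0^t(t-s)(\chi f\cL H)(s)\circ\Phi_{s,t}\,ds .
$$
Both $u$ and $\cT u$ are supported in $\{|p|\le3R\}$ and are bounded by $C_\tau X_0$ in $L^2$. Since $\cL G\cdot\nabla_pu=\dive_p(u\otimes\cL G)$, Lemma~\ref{lem:av} gives
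$$
\|(1-P_\Lambda)\mathcal R\|_{L^2_{t,x}}\le C_\tau\Lambda^{-1/8}X_0 .
$$
We now fix $\Lambda\ge2$ so that $C_\tau\Lambda^{-1/8}\le1$, both for this constant and for the one in \eqref{eq:apriori}. From \eqref{eq:rad} and \eqref{eq:duhamel} we get
\begin{equation}\label{eq:high}
\int_0^\tau\|(1-P_\Lambda)H(s)\|_2\,ds\lesssim X_0 .
\end{equation}

\medskip
\noindent\emph{Step 4: linearization at bounded frequencies.}
Let $H_\Lambda:=P_{2\Lambda}H^e$, and write
$$
\chi f\cL H-gH_\Lambda=\chi f(\cL H-H_\Lambda)+\chi hH_\Lambda .
$$
The first term on the right is bounded in $L^2$ by $C\|(1-P_\Lambda)H\|_2+o(X_0)$. For the second term we use Lemma~\ref{lem:loeper}(i), noting that $\|H_\Lambda\|_{W^{1,\infty}_x}=o(1)$ by Bernstein's inequality. Thus, if $\phi$ has its spectrum in $\{|\xi|\le2\Lambda\}$,
\begin{equation}\label{eq:lin}
\Bigl|\int\phi(\Phi^x_{t,s})\cdot\bigl(\chi f\cL H-gH_\Lambda\bigr)(s)\Bigr|
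\le\|\phi\|_2\bigl(C\|(1-P_\Lambda)H(s)\|_2+o(X_0)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 5: low frequencies.}
At these frequencies the plasma behaves as a cold one. Let $J:=P\int p\,\chi h\,dp$. By Lemma~\ref{lem:loeper}(i), $\|J(0)\|_2\le CX_0$ and $\|P\int(v-p)\chi h\,dp\|_2=o(X_0)$. Since also $\|P\int(1-\chi)vf\,dp\|_2\le C_\tau X_0^2$, we have
$$
\partial_tPH=c\cM PH-(J,0)+o(X_0)\qquad\text{in }L^2 .
$$
On the other hand, \eqref{eq:chih} gives
\begin{multline*}
\partial_tJ=-P\dive_x\int p\otimes v\,\chi h\,dp+P\int\chi h\,\cL G\,dp\\
+P\int\chi f\cL H\,dp+P\int p\,f\,\nabla\chi\cdot\cL F\,dp .
\end{multline*}
We estimate the four terms in $L^2$ by testing with a field $\phi$.
\begin{itemize}
\item The first term is at most $CW/\Lambda\le CX_0$, by Lemma~\ref{lem:loeper}(i).
\item In the second term, the magnetic part is $o(X_0)$ by Lemma~\ref{lem:loeper}(i) and \eqref{eq:slow}. The electric part is at most $CW/\Lambda+o(X_0)$, by Lemma~\ref{lem:loeper}(ii) with $\psi=G^e\cdot P\phi$.
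\item By \eqref{eq:lin} with $s=t$, and since $\rho_g=1+o(1)$, the third term differs from $PH^e$ by at most $C\|(1-P_\Lambda)H\|_2+o(X_0)$.
\item The fourth term is $o(X_0)$, by \eqref{eq:shell}.
\end{itemize}
The unperturbed system $\partial_tPH=c\cM PH-(J,0)$, $\partial_tJ=PH^e$ conserves $\|PH\|_2^2+\|J\|_2^2$. In view of \eqref{eq:high}, we deduce that
\begin{equation}\label{eq:low}
\|PH\|_2\lesssim X_0\qquad\text{on }[0,\tau].
\end{equation}

\medskip
\noindent\emph{Step 6: frequencies at the Debye scale.}
This is the only range in which exponential growth can occur. Set $V_\Lambda:=P_\Lambda(1-P)V$ and $\Pi_\Lambda:=P_\Lambda(1-P)\Pi$. By \eqref{eq:rad} and \eqref{eq:duhamel},
\begin{equation}\label{eq:mid}
\|\Pi_\Lambda H_\Lambda-V_\Lambda\|_2+\|V_\Lambda+\Pi_\Lambda\mathcal R\|_2\lesssim X_0 .
\end{equation}
We shall use the following standard fact. If $\phi$ has its spectrum in $\{|\xi|\le4\Lambda\}$, then the supremum of $|\phi|+|\nabla\phi|$ over the ball $B(x,C_\tau)$ has $L^2$ norm at most $C_{\tau,\Lambda}\|\phi\|_2$. In particular, a change of size $o(1)$ in the argument of $\phi$ produces an error $o(1)\|\phi\|_2$.

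Let $d(t,x):=\int_{s_0}^t(w(t',x)-w(s_0,x))\,dt'$, so that $\nabla_xd=o(1)$, and define
$$
\cK_{t,s}\phi(x):=\int g(s_0,x,p)\,\phi\bigl(x-(t-s)p-d(t,x)+d(s,x)\bigr)\,dp .
$$
A change of variables shows that $\|\cK_{t,s}\|_{L^2\to L^2}\le C$. Since $g$ is transported by $\Phi$, for $\phi$ as in \eqref{eq:lin} we have
\begin{align*}
\int\phi(\Phi^x_{t,s})\cdot(gH_\Lambda)(s)&=\int\phi(\Phi^x_{t,s_0})\cdot H_\Lambda(s,\Phi^x_{s,s_0})\,g(s_0)\\
&=\langle\phi,\cK_{t,s}H_\Lambda(s)\rangle+o(X_0)\|\phi\|_2 .
\end{align*}
In the second line we used \eqref{eq:flow}, the change of variable $x\mapsto x+(t-s_0)p+d(t,x)$, and the bounds on $\nabla_xg$ and $\nabla_xd$. Combining this identity with \eqref{eq:lin} and \eqref{eq:high}, we obtain
$$
\Bigl\|\Pi_\Lambda\mathcal R(t)-\int_0^t(t-s)\,\Pi_\Lambda\cK_{t,s}H_\Lambda(s)\,ds\Bigr\|_2\lesssim X_0 .
$$

On periodic functions, $\Pi_\Lambda$ is the convolution over $\R^3$ with a Schwartz kernel that depends only on $\Lambda$. The operator $\cK_{t,s}P_{4\Lambda}$ has a kernel $k(x;x-x')$ with
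$$
|k(x;y)|\le C_{\tau,\Lambda}(1+|y|)^{-5},\qquad|\nabla_xk(x;y)|\le o(1)(1+|y|)^{-5}.
$$
By Schur's test, the commutator of these two operators has norm $o(1)$. Hence \eqref{eq:mid} gives the closed equation
\begin{equation}\label{eq:volterra}
\Bigl\|V_\Lambda(t)+\int_0^t(t-s)\cK_{t,s}V_\Lambda(s)\,ds\Bigr\|_2\lesssim X_0 .
\end{equation}

It remains to freeze the coefficients. Let $\theta$ be a standard bump function of radius $\sigma_0^{-1/2}$ with $\|\theta\|_2=1$, and set $\theta_y:=\theta(\cdot-y)$ for $y\in\T_L$. Let $\cK^y_{t,s}$ be the operator obtained from $\cK_{t,s}$ by evaluating $g$ and $d$ at $y$ instead of $x$. On the support of $\theta_y$, the functions $g$ and $d$ vary by at most $C_\tau\sigma_0^{1/2}$. Moreover, $\cK^y_{t,s}$ involves only translations of size at most $C_\tau$, and these change $\theta$ by $o(1)$ in $L^2$. Therefore
$$
\bigl\|\theta_y\cK_{t,s}V_\Lambda(s)-\cK^y_{t,s}(\theta_yV_\Lambda(s))\bigr\|_{L^2(dx\,dy)}=o(X_0).
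$$
Put $\mu_y:=g(s_0,y,\cdot)$ and $u_y(t,x):=(\theta_yV_\Lambda)(t,x+d(t,y))$. This translation removes the plasma oscillations, and \eqref{eq:volterra} becomes
$$
\Bigl\|u_y(t,x)+\int_0^t(t-s)\int\mu_y(p)\,u_y(s,x-(t-s)p)\,dp\,ds\Bigr\|_{L^2(dx\,dy)}\lesssim X_0 .
$$
We take Fourier series in $x$ and apply Lemma~\ref{lem:penrose}, recalling that $\gamma[\mu_y]\le\gamma(s_0)$. Since $\|u_y(t)\|_{L^2(dx\,dy)}=\|V_\Lambda(t)\|_2$, we conclude that
\begin{equation}\label{eq:midbound}
\|V_\Lambda(t)\|_2\lesssim X_1:=C_\delta e^{(\gamma(s_0)+\delta)\tau}X_0\qquad\text{on }[0,\tau],
\end{equation}
where we may assume $C_\delta\ge1$.

\medskip
\noindent\emph{Step 7: conclusion.}
Write $H=PH+P_\Lambda(1-P)H+(1-P_\Lambda)H$. The estimates \eqref{eq:low}, \eqref{eq:rad}, \eqref{eq:midbound} and \eqref{eq:high} give
$$
\int_0^\tau\|H\|_2\,dt\lesssim X_1 .
$$
We return to the coupling used in the proof of Theorem~\ref{thm:lip}, started at time $0$. In \eqref{eq:paths} we now have $\ell_G=o(1)$. Integrating up to the first time at which $\dd_t=1$, we find
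$$
\min\{1,\dd_\tau\}\le C\tau\Bigl(\min\{1,\dd_0\}+\int_0^\tau|H(t,x_t)|\mathbf 1_{|p_t|\le A+1}\,dt\Bigr).
$$
Taking $L^2$ norms with respect to the coupling gives $W(\tau)\lesssim X_1$. Finally, \eqref{eq:V}, \eqref{eq:rad} and \eqref{eq:low} yield $\|H(\tau)\|_2+\sqrt{\Theta(\tau)}\lesssim X_0+W(\tau)$. Thus $X(\tau)\lesssim X_1$, as desired.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sharp}]
We apply Proposition~\ref{prop:block} with $\delta/2$ in place of $\delta$. We choose $\tau$ so that $C_{\delta/2}\tau^C\le e^{\delta\tau/2}$, and this determines $\sigma_0$. In each interval $[n\tau,(n+1)\tau]$ we pick a time $s_0$ at which $\gamma$ is at most its average over the interval. Then
$$
X((n+1)\tau)\le\exp\Bigl(\int_{n\tau}^{(n+1)\tau}(\gamma+\delta)\,dt\Bigr)X(n\tau)\qquad\text{provided }X(n\tau)\le\sigma_0 .
$$
By \eqref{eq:XD} and the assumption on $\cD_\eps(0)$, the last condition holds by induction as long as $n\tau\le T/\eps$. For intermediate times we use \eqref{eq:crude}, which costs a factor $Ce^{C\tau}$. Going back to the original variables by \eqref{eq:XD} completes the proof.
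\end{proof}

\subsection{Proof of Theorem~\ref{thm:inst}}
We follow Grenier's scheme \cite{Gr00}, as in \cite{HKH,HKN}. The perturbation is much smaller than any power of $\eps$, so the expansion must be built on an exact unstable mode of the relativistic system. We work in Debye units, and all constants are uniform for small $\eps$.

\medskip
\noindent\emph{Step 1: the linearized problem.}
Given $\re z>0$, $k\in\R^3$ and $s\in C_c^\infty(\R^3)$, consider the system
\begin{equation}\label{eq:modes}
\begin{gathered}
(z+ik\cdot v)h+\cL F\cdot\nabla\mu=s,\\
\bigl(z-ic\,m(k)\bigr)F+\Bigl(\int vh\,dp,\,0\Bigr)=0,\qquad k\cdot F^b=0,
\end{gathered}
\end{equation}
for $h(p)$ and $F\in\mathbb C^6$. If $k\ne0$, eliminating $h$ leaves a $5\times5$ system for the longitudinal electric field and the transverse field. As $c\to\infty$, the inverse of the transverse block is $O(1/c)$ and the other blocks stay bounded. With $\hat k=k/|k|$, the Schur complement therefore converges, locally uniformly in $(z,k)$, to
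$$
z-\int\frac{(\hat k\cdot p)\,(\hat k\cdot\nabla\mu)}{z+ik\cdot p}\,dp=z\,\Pen_\mu(z,k).
$$
If $k=0$ we take $F^b=0$, and the matrix acting on $F^e$ converges to $(z+1/z)\,\mathrm{Id}$.

By Lemma~\ref{lem:penrose}, $\Pen_\mu$ has a zero $(z_*,\xi_*)$ with $\re z_*=\gamma[\mu]$ and $\xi_*\ne0$. Choose $\xi_\eps\in2\pi\eps\mathbb Z^3$ converging to $\xi_*$. By Hurwitz's theorem there are $z_\eps\to z_*$ for which \eqref{eq:modes}, with $k=\xi_\eps$ and $s=0$, has a solution $(h_{1,0},F_{1,0})$ with $|F_{1,0}|=1$. We denote its conjugate by $(h_{0,1},F_{0,1})$, and we set $\lambda:=\re z_\eps$, so that $\lambda\to\gamma[\mu]$.

\medskip
\noindent\emph{Step 2: an approximate solution.}
Given $n\ge2$, we set
$$
(f^{\rm ap},F^{\rm ap}):=(\mu,0)+\sum_{1\le l+l'\le n}(h_{l,l'},F_{l,l'})\,e^{(lz_\eps+l'\bar z_\eps)t+i(l-l')\xi_\eps\cdot x},\qquad t\le0 .
$$
For $l+l'\ge2$, the coefficients solve \eqref{eq:modes} with $z=lz_\eps+l'\bar z_\eps$ and $k=(l-l')\xi_\eps$. The source $s$ is the sum of the terms $-\dive_p(h_{l_1,l_1'}\cL F_{l_2,l_2'})$ whose indices add up to $(l,l')$. Here $\re z\to(l+l')\gamma[\mu]>\gamma[\mu]$. So by Step~1 the coefficients exist and are bounded, together with all their derivatives, and each $h_{l,l'}$ is supported in $\supp\mu$.

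The pair $(f^{\rm ap},F^{\rm ap})$ is real, and it solves Maxwell's equations exactly. This includes Gauss's law, because \eqref{eq:modes} and $\int s=0$ imply $ik\cdot F^e=\int h$. It solves the Vlasov equation up to an error $O(e^{(n+1)\lambda t})$ in every $C^r$ norm. Integrating along the characteristics of $F^{\rm ap}$ from $t=-\infty$, we also find
\begin{equation}\label{eq:pos}
f^{\rm ap}(t)\ge-C_ne^{(n+1)\lambda t}.
\end{equation}

\medskip
\noindent\emph{Step 3: the initial data.}
Fix a smooth compactly supported probability density $\varphi(p)$ which is positive on $\supp\mu$. We take $A$ so large that $\mu$ and $\varphi$ are bounded by $A/2$ and supported in $B_A$. At the time $t_0:=-(K\eps^{-1}+\eps^{-1/2})/\lambda$, we prescribe
$$
f(t_0)=(1-\nu)f^{\rm ap}(t_0)+\nu\varphi,\qquad F(t_0)=(1-\nu)F^{\rm ap}(t_0),\qquad\nu:=C_n'e^{(n+1)\lambda t_0}.
$$
The constraints on the divergences are satisfied. By \eqref{eq:pos}, we have $0\le f(t_0)\le A$ if $C_n'$ is large and $\eps$ is small.

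To estimate the distance from $\mu$, transport $\mu$ along the characteristics of $F^{\rm ap}$ from time $2t_0$ to time $t_0$, and call the result $f^*$. These characteristics stay within $C_ne^{\lambda t_0}$ of the free ones, and the free flow preserves $\mu$. Moreover, the $L^1$ norm of $f^*-f(t_0)$ per unit volume is at most $C_ne^{2\lambda t_0}$. Since $W_\eps^2$ is bounded by the $L^1$ distance, the initial deviation in the original variables is at most $C_ne^{\lambda t_0}\le e^{-K/\eps}$.

\medskip
\noindent\emph{Step 4: the exact solution.}
Let $(f,F)$ be the local smooth solution with these data. It depends on $x$ only through the angle $\xi_\eps\cdot x\in\R/2\pi\mathbb Z$. Let $N(t)$ be the $H^4$ norm of $(f-f^{\rm ap},F-F^{\rm ap})$ with respect to this angle and to $p$. The operator $c\cM$ is skew-symmetric. Hence, as long as the momenta stay in $B_{A+1}$, the usual energy estimate gives
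$$
N'\le\bigl(C_0+C_ne^{\lambda t}+C_0N\bigr)N+C_ne^{(n+1)\lambda t},
$$
where $C_0$ does not depend on $n$ or $\eps$.

Fix $n$ with $(n+1)\gamma[\mu]>C_0+3$, and then a sufficiently negative time $t_*$, independent of $\eps$. Momenta change by at most $2\int\|F\|_\infty\,dt$. A continuity argument therefore shows that the solution exists on $[t_0,t_*]$, with momenta in $B_{A+1}$ and $N(t)\le C_ne^{(n+1)\lambda t}$.

At time $t_*$, the energy of the field per unit volume is
$$
e^{2\lambda t_*}\bigl(1+O(e^{\lambda t_*})\bigr)\ge\tfrac12e^{2\lambda t_*}.
$$
The total energy per unit volume is conserved, and it differs from $\int\ke\mu$ by a quantity that tends to zero with $\eps$. In the original variables, with $t_\eps:=\eps(t_*-t_0)\to K/\gamma[\mu]$, we obtain
$$
\limsup_{\eps\to0}\int_{\T^3\times\R^3}\ke\,\bigl(f_\eps(t_\eps)-\mu\bigr)\,dx\,dp\le-\tfrac12e^{2\gamma[\mu]t_*}.
$$
Since $\ke$ is $(A+1)$-Lipschitz on $B_{A+1}$, the distance $W_1(f_\eps(t_\eps),\mu)$ stays away from zero. \qed

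\section{Summary, generalizations, and perspectives}\label{sec:sum}

Our results rest on two ideas.
\begin{itemize}
\item[(i)] A truncated kinetic cost can be combined with a relative energy. Particles close to their partners have bounded momenta, so their spatial density is bounded by Liouville's theorem. The other particles are controlled by their mass and their energy. Subtracting the field of uniformly moving charges restores the derivative that Loeper's argument takes from Poisson's equation.
\item[(ii)] Once the deviation is small in Debye units, the Lipschitz estimate improves itself. Fast particles, radiation, short waves and long waves all grow at most polynomially on a fixed time interval. What remains is the linear response of the reference solution at the Debye scale.
\end{itemize}

The proofs also cover the Vlasov--Poisson system on $\T^3$, which is the case $c=\infty$. One takes $v=p$ and $F^b=0$, drops $c\cM$ and $a^\perp$, and replaces each current $j$ in the field equations by $\Pi j$. The projection $\Pi$ does not affect the energy identities, since all fields are then gradients. Thus, for bounded strong solutions with bounded velocities, the condition $e^{-K\eps^{-2\zeta}}$ of \cite{Iac} can be replaced by $e^{-K/\eps}$.

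Let us also say what is not proved here. The optimality of the constant $\int\gamma$ is established only for homogeneous equilibria. For an inhomogeneous solution, unstable waves may leave the region in which they grow fastest, and the true constant could be smaller. When $c$ stays bounded we only have Theorem~\ref{thm:lip}; we expect the sharp constant to involve electromagnetic instabilities in that regime. Finally, our estimates need $f\in L^\infty$, so they do not apply to systems of point charges. For the mean-field limit of such systems on a short time interval, see \cite{HL}.

\end{document}
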